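\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist{nosep}
\newcommand{\pparagraph}[1]{\vspace{0.1in}\noindent{\bf\boldmath #1.}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Multi-Prover Proofs with Optimal Verification Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A verifier that checks a computation of $T$ steps needs about $\log T$ steps just to name one position in the proof. We show that this much time is also enough. Every nondeterministic computation of $T$ steps has a probabilistically checkable proof of proximity of length $T\polylog T$, which a multitape Turing machine verifies with $O(1)$ queries in time $O(\log T)$. Earlier constant-query verifiers were known to run in time $\polylog T$.

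As a consequence, multi-prover interactive proofs with a verifier running in time $O(t)$, $t\ge n$, capture exactly $\cls{NTIME}[2^{O(t)}]$. We also characterize multi-prover rational proofs for every verification time $t\ge n$ and every utility gap, both up to constant factors. Two provers and three messages always suffice. In particular, $\cls{Oracle\mbox{-}3SAT}$ has a rational proof with a linear-time verifier and constant utility gap, which answers a question of Chen, McCauley and Singh.

The main tool is a gap amplification that raises the rejection probability from $1/\polylog T$ to a constant in one step. It only shifts addresses by small-bias strings and rotates them.
\end{abstract}

\section{Introduction}

In a multi-prover interactive proof (MIP)~\cite{BGKW}, a randomized verifier questions several provers who cannot talk to each other. With a polynomial-time verifier, such proofs capture $\cls{NEXP}$~\cite{BFL}. In a rational proof~\cite{AM12}, the verifier pays the prover, and the prover is assumed to maximize his expected payment. Chen, McCauley and Singh~\cite{CMS16} combined the two ideas into multi-prover rational interactive proofs (MRIP) and determined their power for polynomial-time verifiers.

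Both models are meant to serve a weak client who outsources a long computation. For that client, the actual verification time matters. In this paper we determine it up to a constant factor.

\pparagraph{Utility Gap versus Verification Time}
The appeal of rational proofs is that payments may replace expensive checks. The guarantee, however, is only as strong as the \emph{utility gap}, which measures what the provers lose by giving a wrong answer. Two protocols for the $\cls{NEXP}$-complete problem $\cls{Oracle\mbox{-}3SAT}$ appear in~\cite{CMS16}. One has an essentially linear-time verifier, but a lie costs the provers an exponentially small amount. In the other a lie costs a constant, but the verifier inherits the polynomial overhead of a classical MIP. The authors ask whether one protocol can have linear overhead together with a constant, or at least inverse-polynomial, loss.

\pparagraph{The Time Needed to Check a Proof}
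Behind this lies a basic question about probabilistically checkable proofs (PCPs). Babai, Fortnow, Levin and Szegedy~\cite{BFLS} showed that a computation of $T$ steps on an encoded input can be checked in time $\polylog T$. The PCP theorem~\cite{AS,ALMSS} brought the number of queries down to a constant and the number of coins down to $O(\log T)$. Later work achieved length $T\polylog T$ as well, with a verifier running in time $\polylog T$~\cite{BS,BGHSV05,Dinur,Mie}. The best time bound that we know of is due to Cook and Moshkovitz~\cite{CM}. They verify computations of $2^{O(n)}$ steps in time $n\polylog n$, using $O(\log n)$ queries over a non-constant alphabet.

\subsection{Main Results}

\pparagraph{Checking Computations in Logarithmic Time}
Our main theorem removes the overhead in time, while keeping a constant number of queries and quasilinear length. Write $\Delta(y,Y)$ for the relative Hamming distance from a string $y$ to a set $Y$, with $\Delta(y,\emptyset)=\infty$.

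\begin{theorem}\label{thm:pcp}
Fix a nondeterministic Turing machine $M$ and a constant $\delta\in(0,1]$. There is a verifier $V$ that takes $(x,1^\nu,1^t)$ with $|x|,\nu\le t$, and has oracle access to an input $y\in\{0,1\}^{2^\nu}$ and to a binary proof of length $2^t\poly(t)$, with the following properties. Let $Y$ be the set of $y'\in\{0,1\}^{2^\nu}$ such that $M$ accepts $(x,y')$ within $2^t$ steps.
\begin{enumerate}
\item $V$ is a multitape Turing machine. It runs in time $O(t)$, tosses $t+O(\log t)$ coins, and makes $O(1)$ non-adaptive queries.
\item If $y\in Y$, then some proof makes $V$ accept with probability $1$.
\item If $\Delta(y,Y)\ge\delta$, then $V$ rejects every proof with probability at least $1/2$.
\end{enumerate}
\end{theorem}

In the setting of~\cite{BFLS}, $y$ is the input in an error-correcting code and $T=2^t$. The whole check then takes $O(\log T)$ steps.

\pparagraph{The Exact Power of Time-Bounded Verifiers}
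From now on $t=t(n)\ge n$ is nondecreasing and time-constructible whenever it bounds the time of an interactive protocol. Let $\cls{MIPTIME}[O(t)]$ be the class of languages that have an MIP whose verifier runs in time $O(t)$, with any number of provers and rounds.

\begin{theorem}\label{thm:mip}
$\cls{MIPTIME}[O(t)]=\cls{NTIME}[2^{O(t)}]$. Moreover, it suffices to use two provers, one question to each, and answers of $O(1)$ bits, with perfect completeness and any constant soundness error.
\end{theorem}

That is, $\cls{MIP}=\cls{NEXP}$ holds with constant-factor overhead, and linear-time verifiers capture exactly $\cls{NE}$. By the nondeterministic time hierarchy theorem~\cite{SFM}, the time bounds in Theorems~\ref{thm:pcp} and~\ref{thm:mip} cannot be improved to $o(t)$.

For rational proofs we follow~\cite{CMS16}. Each one-way exchange counts as a round, and utility gap $\alpha$ means that a wrong answer costs the provers more than $1/\alpha$.

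\begin{theorem}\label{thm:mrip}
Let $\alpha=\alpha(n)\ge1$ be a power of two that can be written down in binary in time $O(t)$. The following are equivalent for a language $L$.
\begin{enumerate}
\item $L$ has an MRIP protocol with verification time $O(t)$ and utility gap $O(\alpha)$.
\item $L$ has such a protocol with two provers and three rounds.
\item $L$ is decidable in deterministic time $2^{O(t)}$ with $O(\alpha)$ non-adaptive queries to an $\cls{NP}$ oracle.
\end{enumerate}
\end{theorem}

That is, every MRIP protocol can be reduced to two provers and three rounds at a constant-factor cost in both time and gap. The simulations in~\cite{CMS16} have polynomial overhead in time, and the one for general protocols does not preserve the gap. Since $\cls{Oracle\mbox{-}3SAT}$ is in $\cls{NE}$, the case $t=n$, $\alpha=1$ answers the question above.

\begin{corollary}
$\cls{Oracle\mbox{-}3SAT}$ has a 2-prover 3-round MRIP protocol with constant utility gap whose verifier runs in time $O(n)$.
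\end{corollary}

\pparagraph{Rational Proofs in Logarithmic Time}
Azar and Micali~\cite{AM13} proposed rational proofs whose verifier has random access to the input and runs in time $O(\log n)$. The known protocols of this kind for $\cls{NP}$~\cite{AM13,CMS18} have a polynomial gap whose degree depends on the language. We obtain the best possible gap up to a logarithmic factor.

\begin{theorem}\label{thm:log}
Every language in $\cls{P^{||NP[O(1)]}}$, and so every language in $\cls{NP}\cup\cls{coNP}$, has a 2-prover 3-round MRIP protocol with verification time $O(\log n)$ and utility gap $O(n)$. The gap is $O(1)$ if the input is given in a fixed polynomial-length error-correcting code. On unencoded inputs, every MRIP protocol for parity with verification time $O(\log n)$ has utility gap $\Omega(n/\log n)$.
\end{theorem}

\pparagraph{Our Approach}
A PCP verifier spends time on computing its queries and on evaluating its decision. The decision can be delegated to a small inner proof. The queries cannot be delegated in this way, so they have to be made simple.

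We first route a known PCP onto the shuffle-exchange graph, where a neighbor of an address is obtained by flipping one bit or by rotating. This lowers the rejection probability to $1/\poly(t)$. We then restore it in one step. Each vertex $u$ lists the labels of the vertices $u+s$, where $s$ ranges over a small-bias set. The lists are forced to agree by a simple test: the matrix formed by the lists at the vertices $u+s$ must be symmetric. What remains is to generate $s$ in linear time.

\subsection{Related Work}

\pparagraph{Rational Proofs}
Azar and Micali introduced rational proofs and utility gaps~\cite{AM12,AM13}; see also~\cite{GHRV}. Chen, McCauley and Singh related the gap of multi-prover protocols to the number of non-adaptive oracle queries, for polynomial-time verifiers~\cite{CMS16} and for logarithmic-space verifiers~\cite{CMS18}. Our upper bound in Theorem~\ref{thm:mrip} is their argument. Our payment rule uses the census method from bounded-query complexity~\cite{Hem}. The new ingredient in Theorems~\ref{thm:mip},~\ref{thm:mrip} and~\ref{thm:log} is Theorem~\ref{thm:pcp}.

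\pparagraph{Efficient PCP Verifiers}
We use Mie's PCP of proximity~\cite{Mie} as a black box, and compose in the manner of~\cite{BGHSV06,DR}. Ben-Sasson and Viola~\cite{BV} constructed quasilinear PCPs with $\poly(t)$ queries, each a projection of the coins. Goldwasser et al.~\cite{GGHKR} moved work from the verifier to the provers by adding rounds, which we cannot afford. Gay and Jeronimo~\cite{GJ} recently obtained constant-query PCPs of length $O(n\log n)$ for circuit satisfiability, with a polynomial-time verifier. Our polylogarithmic factor in the length is larger than theirs. We also make no claim about the prover's space, which is a central concern in~\cite{CM}.

\pparagraph{Gap Amplification}
Dinur's amplification~\cite{Dinur} gains a constant factor per iteration, and each iteration multiplies the time needed to compute a query by a constant. Routing in PCPs goes back to~\cite{BFLS,PS}. Dinur and Meir~\cite{DM} combined routing on de Bruijn graphs with a direct-product test on subspaces, at a polynomial cost in length. This is the closest precedent for our plan. Agreement tests and routing on high-dimensional expanders give shorter constructions~\cite{DK,BMV}. Small-bias sets were used to shorten PCPs in~\cite{BSVW}, and the use of commuting steps in Section~\ref{sec:amp} is in the spirit of the square complexes of~\cite{DELLM}.

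\section{Proof Systems with Time-Bounded Verifiers}\label{sec:model}

\subsection{Basic Notation and Definitions}
Verifiers are multitape Turing machines that toss fair coins. They pay one step for each symbol of a message that they read or write. To query an oracle, a verifier writes the address on a tape. In Theorem~\ref{thm:log} the input is such an oracle, and its length is given in binary. Logarithms are to base two.

In an MRIP protocol~\cite{CMS16}, the provers agree on a strategy profile and then exchange private messages with the verifier. They speak first. The first bit $c$ sent by prover $P_1$ is the \emph{answer bit}. At the end the verifier outputs $c$ and writes down a payment in $[-1,1]$ as a binary fraction. The protocol decides $L$ if, under every profile that maximizes the expected payment, $c=1$ exactly when the input is in $L$. It has \emph{utility gap} $\alpha$ if every profile with the wrong answer bit falls short of the maximum by more than $1/\alpha$.

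\subsection{PCPs of Proximity}
For a set $L$ of pairs, let $L_x=\{y:(x,y)\in L\}$. Distances are taken between strings of equal length. We use the following result twice, both times with a polynomial $T$.

\begin{theorem}[Mie~\cite{Mie}]\label{thm:mie}
Let $L$ be decidable in nondeterministic time $T=T(|x|+|y|)$, with $T$ nondecreasing, and let $\delta>0$ be a constant. There is a verifier that takes $x$ and $|y|$, and has oracle access to $y$ and to a binary proof of length $T\polylog T$. It runs in time $\poly(|x|,\log|y|,\log T)$, tosses $\log T+O(\log\log T)$ coins, and makes $O(1)$ non-adaptive queries. If $y\in L_x$, some proof is always accepted. If $\Delta(y,L_x)\ge\delta$, every proof is rejected with probability at least $1/2$.
\end{theorem}

\section{Warm Up: Small-Bias Strings in Linear Time}\label{sec:bias}

A random vector $z\in\F_2^m$ is \emph{$\lambda$-biased} if $|\E(-1)^{\langle a,z\rangle}|\le\lambda$ for every $a\ne0$~\cite{NN}. The standard generators spend $\polylog m$ steps per output bit. We therefore generate a shorter string and copy overlapping windows of it.

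\begin{lemma}\label{lem:gen}
For every $m\ge2^{10}$ there is a map $\Gen_m$ from seeds of $O(\log m)$ bits to $\F_2^m$ whose output on a uniform seed is $m^{-3}$-biased. A multitape Turing machine computes it from $1^m$ and the seed in time $O(m)$.
\end{lemma}

\begin{proof}
Let $h=2^{\lceil(\log m)/5\rceil}$, so that $m\le h^5\le32m$. We first generate $h^5$ bits with bias at most $2/h$.

Start with the powering construction of~\cite{AGHP}. Let $\kappa$ be the least number of the form $2\cdot3^\ell$ with $2^\kappa\ge2h^5$. The polynomial $X^\kappa+X^{\kappa/2}+1$ is irreducible over $\F_2$ and gives a representation of $\F_{2^\kappa}$. Choose $\xi,\zeta\in\F_{2^\kappa}$ at random and put $b_l=\langle\xi^l,\zeta\rangle$ for $0\le l<2h^4$. A nonzero polynomial of degree below $2h^4$ has fewer than $2h^4$ roots, so $b$ is $(1/h)$-biased. Computing $b$ takes time $h^4\polylog h$.

Next choose $j\in\{0,\dots,h^3-1\}$ at random. Output $h$ rows, where row $i\in\{0,\dots,h-1\}$ is
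\[
(b_{ij},\,b_{ij+1},\,\dots,\,b_{ij+h^4-1}).
\]
For each row the machine moves a head along $b$, copies the window and rewinds. With binary counters this takes $O(h^4)$ steps, so the total time is $O(h^5)$.

Consider a nonzero linear test, and regard its rows as polynomials $a_0,\dots,a_{h-1}\in\F_2[X]$. The value of the test is the inner product of $b$ with the coefficient vector of $\sum_iX^{ij}a_i(X)$. This polynomial is nonzero if the degrees $ij+\deg a_i$ of its nonzero summands are distinct. Each pair of summands rules out at most one value of $j$. Hence the bias is at most $\binom h2/h^3+1/h\le2/h\le m^{-1/10}$.

Finally, add 30 independent outputs and keep the first $m$ bits. Biases multiply under independent sums, so the result is $m^{-3}$-biased.
\end{proof}

\pparagraph{A Code}
For $w\in\F_2^m$, let $\Enc(w)$ be the list of the bits $\langle w,\Gen_m(\sigma)\rangle$ over all seeds $\sigma$. (Strings shorter than $2^{10}$ are padded first.) This code has relative distance at least $1/4$. Its length is a power of two and is $\poly(m)$. Any one bit of $\Enc(w)$ can be computed from $w$ in time $O(m)$.

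\pparagraph{A Set of Shifts}
Let $G=\F_2^r$ with $r\ge2^{10}$, and let $e_1,\dots,e_r$ be the unit vectors. Let $\rho$ be the cyclic rotation of coordinates with $\rho e_i=e_{i+1}$ and $\rho e_r=e_1$. Let $S$ be the set of pairs $s=(\sigma,j)$, where $\sigma$ is a seed of $\Gen_r$ and $0\le j<2^{\lceil\log r\rceil}$. For $u\in G$ we write
\[
u+s:=u+\rho^j\Gen_r(\sigma),\qquad s^+:=(\sigma,\,(j+1)\bmod r).
\]
Then $|S|=\poly(r)$ is a power of two, and $u+s$ can be computed in time $O(r)$. We have $\rho(u+s)=\rho u+s^+$, and the map $s\mapsto s^+$ is at most two-to-one. A uniform $s\in S$ gives a $\lambda$-biased shift, where $\lambda:=r^{-3}$.

\begin{lemma}\label{lem:sample}
If $\phi:G\to[0,1]$ has mean $\mu$, then $p\mapsto\E_s\phi(p+s)$ has mean $\mu$ and variance at most $\lambda^2\mu$. In particular, if $Z\subseteq G$ has density at most $1/20$, then $\Pr_s[p+s\in Z]\le1/10$ for all but a $20\lambda^2$ fraction of $p\in G$.
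\end{lemma}

\begin{proof}
Averaging over $s$ multiplies each nonconstant Fourier coefficient by at most $\lambda$ in absolute value. By Parseval's identity the variance is at most $\lambda^2\E\phi^2\le\lambda^2\mu$. The second statement follows from Chebyshev's inequality.
\end{proof}

\section{Routing a PCP onto the Shuffle-Exchange Graph}\label{sec:route}

Fix $M$ and $\delta$ as in Theorem~\ref{thm:pcp}. We may assume that $t$ is larger than any given constant, since for bounded $t$ the verifier can read all of $y$. Put
\[
r=t+c_0\lceil\log t\rceil,\qquad K=2^{c_1\lceil\log t\rceil},\qquad\Sigma=\{0,1\}^K,
\]
where $c_0$ and $c_1$ are large constants. For $p\in G=\F_2^r$, let $\iota(p)$ be the number formed by the last $\nu$ bits of $p$. For a label $a\in\Sigma$, let $I(a)$ be its first bit. Given a predicate $\Phi$ on $G\times\Sigma^3$, a labeling $A:G\to\Sigma$ \emph{violates} the vertex $p$ if
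\[
\Phi\bigl(p,\,A(p),\,A(p+e_1),\,A(\rho p)\bigr)
\]
is false.

\begin{lemma}\label{lem:route}
There is a predicate $\Phi$, computable in time $\poly(t)$ given $(x,\nu,t)$, such that the following hold for every $y\in\{0,1\}^{2^\nu}$.
\begin{enumerate}[label=(\alph*)]
\item If $y\in Y$, then some labeling $A$ violates no vertex and has $I(A(p))=y_{\iota(p)}$ for all $p$.
\item If $A$ violates at most an $r^{-5}$ fraction of the vertices, then
\[
\Delta(y,Y)\le\delta/2+\Pr_p\bigl[I(A(p))\ne y_{\iota(p)}\bigr].
\]
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma.

\pparagraph{The Outer Verifier}
Consider the pairs $((x,1^\nu,1^t),\hat y)$ in which $\hat y$ consists of $2^{t-\nu}$ copies of a string in $Y$. They can be recognized in nondeterministic quasilinear time. Apply Theorem~\ref{thm:mie} with proximity parameter $\delta/3$, and redirect each query to $\hat y$ to the corresponding bit of $y$. Repetition preserves relative distance, so this gives a verifier $V_0$ for proximity of $y$ to $Y$. It runs in time $\poly(t)$ and makes $q=O(1)$ queries. By adding unused coins we let it toss exactly $r$ coins.

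Regard $y$ and the proof of $V_0$ as one oracle whose first $2^\nu$ addresses hold $y$. A \emph{record} is a pair consisting of an address and a bit. Two records \emph{conflict} if they have the same address and different bits. Let $d=q+1$.

\pparagraph{Constraints on the Hypercube}
We first define constraints that look at all $r$ hypercube neighbors of a vertex. The label $A_0(p)$ consists of $2r$ lists $R_0(p),\dots,R_{2r-1}(p)$ of $d$ records each, and of $r$ further records $\theta_0(p),\dots,\theta_{r-1}(p)$, called \emph{pivots}. Let $(j_1,\dots,j_{2r-1})=(1,2,\dots,r,\dots,2,1)$. The constraint at $p$ is the conjunction of the following.
\begin{enumerate}[label=(H\arabic*)]
\item The addresses in $R_0(p)$ are $\iota(p)$, followed by the $q$ addresses that $V_0$ queries on coins $p$. On these coins, $V_0$ accepts the bits in the last $q$ records.
\item For $1\le\ell\le2r-1$, the multisets $R_{\ell-1}(p)\cup R_{\ell-1}(p+e_{j_\ell})$ and $R_\ell(p)\cup R_\ell(p+e_{j_\ell})$ are equal.
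\item $\theta_j(p)=\theta_j(p+e_i)$ whenever $i>j$.
\item For each $j$, every address in $R_{2r-1}(p)$ is at most the address of $\theta_j(p)$ if $p_{j+1}=0$, and at least that address if $p_{j+1}=1$. There is no conflict among the records in $R_{2r-1}(p)$ and the pivots of $p$.
\end{enumerate}
The pivots let us check sortedness in a way that tolerates errors, as in the binary-search test of~\cite{EKKRV}.

Suppose $y\in Y$. Fill the lists $R_0$ from $y$ and a proof that $V_0$ always accepts. Sort all these records by address, and place them in the lists $R_{2r-1}$, with the vertices taken in lexicographic order. Each vertex sends $d$ records and receives $d$ records. A regular bipartite multigraph is a union of perfect matchings, so this movement splits into $d$ permutations of $G$. By Bene\v s's theorem~\cite{Benes}, any permutation of $G$ can be carried out in $2r-1$ stages, where stage $\ell$ swaps along some of the edges in direction $j_\ell$. This defines the intermediate lists. Let $\theta_j(p)$ be the last sorted record placed at a vertex with prefix $p_1\cdots p_j0$. All the constraints then hold.

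Conversely, suppose that the constraints fail at $v$ vertices. Fix $j$. In each subcube obtained by fixing the first $j$ coordinates, select a most frequent value of $\theta_j$. Any other value occupies at most half of the subcube. By the edge-isoperimetric inequality for the hypercube, the number of edges of the subcube that leave such a set is at least its size. Each of these edges starts at a vertex where (H3) fails. So, over all these subcubes, at most $rv$ vertices have an unselected value of $\theta_j$.

Call a vertex \emph{sound} if its constraint holds and all its pivots have the selected values. At most $(r^2+1)v$ vertices are unsound. We claim that the records in the final lists of sound vertices never conflict. Within one list this is (H4). Now take two records with the same address at distinct sound vertices, whose longest common prefix has length $j$. The two vertices have the same pivot $\theta_j$. By (H4) the address of this pivot is both at least and at most the common address. Hence the addresses are equal, and by (H4) again both records carry the bit of the pivot. This proves the claim.

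So there is an oracle $\omega$ that agrees with all but $d(r^2+1)v$ of the final records. By (H2), each stage replaces at most $2dv$ elements of the multiset of all records. Thus $\omega$ agrees with all but $d(r^2+1)v+4drv\le6dr^2v$ of the records in the lists $R_0$. In conclusion,
\begin{equation}\label{eq:cube}
\text{all but $7dr^2v$ vertices $p$ satisfy (H1) and have $R_0(p)$ consistent with $\omega$.}
\end{equation}

\pparagraph{From $r$ Neighbors to Two}
Put $e_0=0$. The label $A(p)$ is an array of hypercube labels $L_{j,i}(p)$, for $0\le j<r$ and $0\le i\le r$. The intended value of $L_{j,i}(p)$ is $A_0(\rho^jp+e_i)$. We order the bits so that $I(A(p))$ is the bit of the first record in the list $R_0$ of $L_{0,0}(p)$. The predicate $\Phi$ at $p$ checks that
\begin{enumerate}[label=(S\arabic*)]
\item $L_{j+1,i}(p)=L_{j,i}(\rho p)$ for all $j<r-1$ and all $i$;
\item $L_{j,j+1}(p)=L_{j,0}(p+e_1)$ for all $j$;
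\item the hypercube constraint at $p$ holds when $L_{0,i}(p)$ is taken as the label of $p+e_i$, for $0\le i\le r$.
\end{enumerate}
The intended values satisfy these conditions, which proves part (a).

For part (b), define $A_0=L_{0,0}$. Suppose that $A$ violates no vertex in the $\rho$-orbits of $p,p+e_1,\dots,p+e_r$. For $0\le j<r$ and $p'=\rho^{-j}p$, conditions (S1), (S2) and (S1) in turn give
\[
L_{0,j+1}(p)=L_{j,j+1}(p')=L_{j,0}(p'+e_1)=L_{0,0}(p+e_{j+1}).
\]
By (S3), $A_0$ then satisfies the hypercube constraint at $p$. It follows that $A_0$ fails on at most an $r(r+1)r^{-5}\le2r^{-3}$ fraction of the vertices.

The exceptional fraction in~\eqref{eq:cube} is therefore at most $14d/r$, which is below $\delta/6$ for large $t$. Let $y'$ consist of the first $2^\nu$ bits of $\omega$. Since $V_0$ accepts $\omega$ with probability more than $1/2$, we have $\Delta(y',Y)<\delta/3$. Also $I(A(p))=y'_{\iota(p)}$ for all but a $\delta/6$ fraction of $p$. As $\iota(p)$ is uniform, the triangle inequality gives (b). \qed

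\section{Amplifying the Gap in One Step}\label{sec:amp}

We now replace a labeling $A$ by a table $B$ that assigns to each $u\in G$ a \emph{view} $B(u)\in\Sigma^S$. We write $B(u,s)$ for its entries. The intended value is $B(u,s)=A(u+s)$. Three views then suffice to check the constraints at all the vertices $u+s$, through the condition
\begin{equation}\label{eq:all}
\Phi\bigl(u+s,\;B(u,s),\;B(u+e_1,s),\;B(\rho u,s^+)\bigr)\quad\text{for every }s\in S.
\end{equation}
The difficulty is that a dishonest table need not come from a single labeling. In an honest table, the matrix whose row $s$ is $B(u+s)$ has entries $A(u+s+s')$, so it is symmetric. The next lemma shows that testing this symmetry is enough. Its hypotheses allow a constant error, whereas the labeling it produces violates only an $O(\lambda^2)$ fraction of the vertices.

\begin{lemma}\label{lem:amp}
Let $\Phi$ be any predicate on $G\times\Sigma^3$, let $B$ be a table, and let $\eps\le1/1000$. Suppose that
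\begin{enumerate}[label=(\roman*)]
\item there are symmetric matrices $C_u\in\Sigma^{S\times S}$, $u\in G$, with $\Pr_{u,s}[B(u+s)\ne C_u(s,\cdot)]\le\eps$;
\item condition~\eqref{eq:all} holds for all but an $\eps$ fraction of $u$.
\end{enumerate}
Then some labeling $A$ violates at most a $100\lambda^2$ fraction of the vertices and satisfies
\[
\Pr_{u,s}[B(u,s)\ne A(u+s)]\le30\eps+20\lambda^2.
\]
\end{lemma}

\begin{proof}
Let $A(p)$ be a most frequent value of $B(p+s,s)$ over $s\in S$. Call a pair $(w,s)\in G\times S$ \emph{bad} if $B(w)\ne C_{w+s}(s,\cdot)$. By (i), at most an $\eps$ fraction of the pairs are bad. Define
\[
W=\{w:\Pr_s[(w,s)\text{ is bad}]\le1/10\},\qquad
S'=\{s:\Pr_w[(w,s)\text{ is bad}]\le1/20\}.
\]
By Markov's inequality, their complements have densities at most $10\eps$ and $20\eps$.

We first show that
\begin{equation}\label{eq:agree}
\Pr_w\bigl[w\in W\text{ and }B(w,s)\ne A(w+s)\bigr]\le20\lambda^2\qquad\text{for every }s\in S'.
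\end{equation}
Fix $s\in S'$ and write $p=w+s$. If neither $(p+s,s')$ nor $(p+s',s)$ is bad, then with $u=p+s+s'$ we have
\[
B(p+s,s)=C_u(s',s)=C_u(s,s')=B(p+s',s').
\]
If $w\in W$, the first pair is bad for at most a tenth of the $s'$. For the second pair, apply Lemma~\ref{lem:sample} to the set $\{w':(w',s)\text{ is bad}\}$. For all but a $20\lambda^2$ fraction of $p$, this pair too is bad for at most a tenth of the $s'$. When both bounds hold, $B(w,s)$ equals $B(p+s',s')$ for at least $8/10$ of the $s'$, so it equals $A(p)$. This proves~\eqref{eq:agree}, and the last assertion of the lemma follows.

Now let $U$ be the set of $u$ that satisfy~\eqref{eq:all} and have $u,u+e_1,\rho u\in W$. Let $S''$ be the set of $s$ with $s,s^+\in S'$. Their complements have densities at most $31\eps\le1/20$ and $60\eps\le0.06$. Let $X$ be the set of vertices that $A$ violates, and let $\eta$ be its density. We estimate
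\[
\beta=\Pr_{u,s}[u\in U,\ s\in S'',\ u+s\in X]
\]
in two ways.

If this event occurs, then one of the three entries of $B$ in~\eqref{eq:all} differs from the corresponding label $A(u+s)$, $A(u+e_1+s)$ or $A(\rho u+s^+)$. Three applications of~\eqref{eq:agree} give $\beta\le60\lambda^2$.

On the other hand, apply Lemma~\ref{lem:sample} to the complement of $U$. All but a $20\lambda^2$ fraction of the vertices $p$ have $\Pr_s[p+s\in U,\ s\in S'']\ge0.84$. Substituting $u=p+s$ gives $\beta\ge0.84(\eta-20\lambda^2)$. The two estimates yield $\eta\le100\lambda^2$.
\end{proof}

\section{A PCP Verifiable in Logarithmic Time}\label{sec:pcp}

In this section we prove Theorem~\ref{thm:pcp}. The conditions of Lemma~\ref{lem:amp} involve only $\poly(t)$ bits for each $u$, so Theorem~\ref{thm:mie} can check them in time $\polylog t$. Let $\Phi$ be the predicate of Lemma~\ref{lem:route}, and put $\eps=\delta/1000$ and $\delta'=\eps/100$.

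\pparagraph{The Proof String}
For each $u\in G$ the proof contains a string $\tilde B(u)$, intended to be $\Enc(B(u))$, and an inner proof $\pi_u$. The \emph{local word} $z_u$ has six parts:
\[
\bigl(\tilde B(u+s)\bigr)_{s\in S},\quad\tilde B(u),\quad\tilde B(u+e_1),\quad\tilde B(\rho u),\quad\bigl(y_{\iota(u+s)}\bigr)_{s\in S},\quad\Enc(x,\nu,u).
\]
Here $(x,\nu,u)$ is written unambiguously as a string of $4r$ bits. The length of each part is a power of two. Each part is repeated until all six have the same length, which is $\poly(t)$ and at least $t$. The local word is not stored. The verifier computes its bits when they are needed.

\pparagraph{The Inner Language}
Call a word of this format \emph{legal} for $t$ if its parts are, with the same repetitions,
\[
\bigl(\Enc(C(s,\cdot))\bigr)_{s\in S},\quad\Enc(B_0),\quad\Enc(B_1),\quad\Enc(B_2),\quad\bigl(I(B_0(s))\bigr)_{s\in S},\quad\Enc(x,\nu,u)
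\]
for some triple $(x,\nu,u)$, some symmetric matrix $C\in\Sigma^{S\times S}$, and some views $B_0,B_1,B_2$ such that
\[
\Phi\bigl(u+s,B_0(s),B_1(s),B_2(s^+)\bigr)\quad\text{for every }s\in S.
\]
The predicate here is the one determined by $(x,\nu,t)$. The set of pairs $(t,z)$ with $z$ legal for $t$, where $t$ is written in binary, is in $\cls{NP}$. Let $V_1$ be its verifier from Theorem~\ref{thm:mie}, with proximity parameter $\delta'$. It runs in time $\polylog t$, tosses $O(\log t)$ coins, and expects a proof of length $\poly(t)$. Our verifier is given in Figure~\ref{fig:pcp}.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\emph{Basic test at $u\in G$.} Run $V_1$ on input $t$, with oracles $z_u$ and $\pi_u$. Answer a query to $z_u$ as follows.
\begin{enumerate}[leftmargin=18pt]
\item In parts 1--4, compute $u+s$, $u$, $u+e_1$ or $\rho u$, and read the requested bit of $\tilde B$ there.
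\item In part 5, compute $u+s$ and read $y_{\iota(u+s)}$.
\item In part 6, compute the requested bit of $\Enc(x,\nu,u)$.
\end{enumerate}
\smallskip
\emph{The verifier $V$.} Choose $u\in G$ uniformly. Repeat the following $\lceil16/\eps\rceil$ times, independently given $u$: choose $s\in S$ and run the basic test at $u+s$. Accept if all the tests accept.
\end{minipage}}
\caption{A PCP of proximity with verification time $O(t)$.}\label{fig:pcp}
\end{figure}

\pparagraph{Efficiency}
The verifier converts $t$ to binary in time $O(t)$. It then obtains $r$ and the lengths of all the parts in time $\polylog t$. Locating a query of $V_1$ within a part is arithmetic on $O(\log t)$ bits. By Section~\ref{sec:bias}, each of the three kinds of query is then answered in time $O(t)$. There are $O(1)$ queries, and their addresses do not depend on any answer. The verifier tosses $r+O(\log t)=t+O(\log t)$ coins, and the proof has length $2^r\poly(t)=2^t\poly(t)$.

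\pparagraph{Completeness}
If $y\in Y$, take $A$ from Lemma~\ref{lem:route}(a). Put $B(u,s)=A(u+s)$ and $\tilde B(u)=\Enc(B(u))$. Every $z_u$ is legal, with $C(s,s')=A(u+s+s')$. So there are inner proofs that $V_1$ always accepts.

\pparagraph{Soundness}
Fix a proof, and let $\phi(u)$ be the probability that the basic test at $u$ rejects. We show that $\E\phi\le\eps/4$ implies $\Delta(y,Y)<\delta$.

Let $B(u)$ be a view whose encoding is nearest to $\tilde B(u)$. Call $u$ \emph{good} if $z_u$ is at distance less than $\delta'$ from a legal word. Any other $u$ has $\phi(u)\ge1/2$, so at most an $\eps/2$ fraction of the vertices are not good.

Fix a good $u$ and a nearby legal word. Each part of $z_u$ is within distance $6\delta'<1/8$ of the corresponding part of that word. The code has distance at least $1/4$, so we can draw three conclusions.
\begin{itemize}
\item The legal word has the correct triple $(x,\nu,u)$, and its three views are $B(u)$, $B(u+e_1)$ and $B(\rho u)$. Hence~\eqref{eq:all} holds at $u$.
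\item Let $C_u$ be its symmetric matrix. If $B(u+s)\ne C_u(s,\cdot)$, then $\tilde B(u+s)$ is at distance at least $1/8$ from $\Enc(C_u(s,\cdot))$. This happens for at most a $48\delta'\le\eps/2$ fraction of $s$.
\item We have $I(B(u,s))=y_{\iota(u+s)}$ for all but a $6\delta'\le\eps/2$ fraction of $s$.
\end{itemize}
For the remaining $u$, let $C_u$ be any symmetric matrix. Both hypotheses of Lemma~\ref{lem:amp} now hold. The labeling $A$ that it provides violates at most a $100r^{-6}\le r^{-5}$ fraction of the vertices. Since $u+s$ is uniform in $G$,
\[
\Pr_p[I(A(p))\ne y_{\iota(p)}]\le\Pr_{u,s}[B(u,s)\ne A(u+s)]+\Pr_{u,s}[I(B(u,s))\ne y_{\iota(u+s)}]\le31\eps+20\lambda^2.
\]
Lemma~\ref{lem:route}(b) gives $\Delta(y,Y)\le\delta/2+31\eps+20\lambda^2<\delta$ for large $t$, as claimed.

Thus $\Delta(y,Y)\ge\delta$ implies $\E\phi>\eps/4$. By Lemma~\ref{lem:sample} and Chebyshev's inequality, $\E_s\phi(u+s)\ge\eps/8$ for all but a $64\lambda^2/\eps^2$ fraction of $u$. So $V$ accepts with probability at most $e^{-2}+64\lambda^2/\eps^2$, which is below $1/2$ for large $t$. This proves Theorem~\ref{thm:pcp}. \qed

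\pparagraph{Remarks}
Once the $O(\log t)$ coins other than $u$ are fixed, each bit of each query address is a constant, a bit of $u$, or the negation of a bit of $u$. So the queries are then projections in the sense of~\cite{BV}, and only $O(1)$ of them are made. Our time bound is for Turing machines. We do not claim Boolean circuits of size $O(t)$, and the hidden constants are large.

\section{MIP and MRIP Protocols with Constant Overhead}\label{sec:protocols}

We use the standard passage from a PCP to two provers~\cite{FRS}. Suppose that a PCP verifier makes $q$ queries to its proof, where we may take $q$ to be a power of two. Send its coins to $P_1$, who returns the $q$ answers. Send one of the $q$ addresses, chosen at random, to $P_2$, who returns one bit. Accept if the PCP verifier accepts the answers of $P_1$ and the two provers agree. Queries to a trusted input are made by the verifier himself.

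The strategy of $P_2$ is a proof string. Whenever the PCP verifier would reject this string, $P_1$ must either give rejected answers or differ from it somewhere. So the rejection probability drops by a factor of at most $q$. Perfect completeness is preserved, and the time grows by a constant factor.

\subsection{Classical Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mip}]
Let $L\in\cls{NTIME}[2^{O(t)}]$. Apply Theorem~\ref{thm:pcp} with time parameter $O(t)$, with $\nu=0$, and with a machine for $L$ that ignores $y$. Then $Y$ is empty if $x\notin L$, and it contains both one-bit strings otherwise. The conversion above gives a two-prover protocol with time $O(t)$, answers of $O(1)$ bits, and soundness error bounded away from $1$. A constant number of parallel repetitions~\cite{Raz} reduces the error to any desired constant.

Conversely, a verifier with time $O(t)$ tosses $O(t)$ coins, and reads and writes $O(t)$ bits. The part of a strategy profile that can affect it is a table of size $2^{O(t)}$. A nondeterministic machine guesses this table and goes through all the coin tosses.
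\end{proof}

\subsection{Rational Proofs}

Let $D$ be a deterministic machine that decides $L$ with at most $Q$ non-adaptive queries to an $\cls{NP}$ oracle, where $Q$ is a power of two. A \emph{claim} is a pair $(c,k)$ with $c\in\{0,1\}$ and $0\le k\le Q$. It is \emph{valid} for an input if there is a set of exactly $k$ of the queries of $D$, all with true answer ``yes'', such that $D$ outputs $c$ when exactly these queries are answered ``yes''. Validity can be checked nondeterministically in time polynomial in the running time of $D$.

Suppose we have a two-prover test, with one question to each prover, that has two properties. The provers can make it accept a valid claim with probability $1$. It rejects an invalid claim with probability at least $\gamma$, where $\gamma\le1/2$ is a power of two. Figure~\ref{fig:mrip} turns such a test into a rational proof.

\begin{figure}[htbp]
\centering
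\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}[leftmargin=18pt]
\item $P_1$ sends a claim $(c,k)$. The verifier will output $c$. A malformed claim is paid $-1$.
\item The verifier sends the questions of the test for this claim, and $P_1$ and $P_2$ reply.
\item The payment is $\gamma k/(2Q)$ if the test accepts, and $-1$ otherwise.
\end{enumerate}
\end{minipage}}
\caption{A 2-prover 3-round MRIP protocol.}\label{fig:mrip}
\end{figure}

\begin{lemma}\label{lem:pay}
In the protocol of Figure~\ref{fig:mrip}, every profile with the wrong answer bit earns at least $\gamma/(2Q)$ less than the maximum.
\end{lemma}

\begin{proof}
Let $k^*$ be the number of queries whose true answer is ``yes''. The claim consisting of the correct bit and $k^*$ is valid, and earns $\gamma k^*/(2Q)\ge0$. An invalid claim earns at most $\gamma/2-\gamma=-\gamma/2$ in expectation. A valid claim has $k\le k^*$. If $k=k^*$, then its set of queries is the true one, so its answer bit is correct. Hence a valid claim with the wrong bit earns at most $\gamma(k^*-1)/(2Q)$.
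\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrip}]
Assume (3), and take $Q=O(\alpha)$. An input together with a claim has $O(t)$ bits, and validity is decidable in nondeterministic time $2^{O(t)}$. As in the proof of Theorem~\ref{thm:mip}, there is a test with time $O(t)$ and constant $\gamma$. The payment is computed by shifting $k$. Lemma~\ref{lem:pay} gives (2), and (2) clearly implies (1).

Assume (1), and let $J=O(\alpha)$ be an integer such that a wrong answer loses more than $1/J$. For each $c\in\{0,1\}$ and each integer $j$ with $|j|\le J$, ask whether some profile with answer bit $c$ has expected payment at least $j/J$. A profile is a table of size $2^{O(t)}$, and its expected payment can be computed in time $2^{O(t)}$. After padding, these are therefore $O(\alpha)$ non-adaptive $\cls{NP}$ queries. The largest $j$ that receives ``yes'' is strictly larger for the correct bit than for the wrong bit. This gives (3).
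\end{proof}

\pparagraph{Remark}
The expected payments of a time-$O(t)$ verifier are multiples of $2^{-O(t)}$, so every such protocol has utility gap $2^{O(t)}$. Theorem~\ref{thm:mrip} thus covers all MRIP protocols. For example, linear-time verifiers with unrestricted gap capture exactly $\cls{E^{||NP}}$.

\subsection{Verification in Logarithmic Time}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $D$ run in polynomial time with $Q=O(1)$ queries, and let $w\in\{0,1\}^n$ be the input. We apply Theorem~\ref{thm:pcp} with $\delta=1/10$ and a suitable $t=O(\log n)$.

Suppose first that the verifier has access to $y=\Enc(w)$. Take $x=(n,c,k)$, and let $Y$ consist of the encodings of the $n$-bit strings for which $(c,k)$ is valid. If the claim is invalid for $w$, then $\Delta(y,Y)\ge1/4$. We obtain a test with constant $\gamma$, and Lemma~\ref{lem:pay} gives utility gap $O(1)$.

For an unencoded input, the PCP consists of a string $y$, intended to be $\Enc(w)$, and of one proof $\pi^{(i)}$ for each position $i$ of $w$. The verifier chooses $i$ with $\lceil\log n\rceil$ coins, and accepts if it is out of range. Otherwise he reads $w_i$ and runs the verifier of Theorem~\ref{thm:pcp} on $x=(n,c,k,i,w_i)$ with oracles $y$ and $\pi^{(i)}$. The target set $Y_i$ consists of the encodings of the $n$-bit strings whose $i$th bit is $w_i$ and for which $(c,k)$ is valid.

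Completeness is clear. Suppose that $\Delta(y,Y_i)<1/10$ for every $i$. At most one codeword is this close to $y$. That codeword lies in every $Y_i$, so it encodes $w$, and the claim is valid for $w$. Hence an invalid claim is rejected with probability at least $1/(4n)$. Converting to two provers gives $\gamma=\Omega(1/n)$, and Lemma~\ref{lem:pay} gives utility gap $O(n)$.

For the lower bound, consider a protocol for parity with utility gap $\alpha$ that reads at most $b$ input bits. Let $f(w)$ be the maximum expected payment on input $w$. Fix an optimal profile for $w$, and let $\beta_i(w)$ be the probability that position $i$ is read under it. Then $\sum_i\beta_i(w)\le b$. On input $w+e_i$ the same profile has the wrong answer bit, and it earns at least $f(w)-2\beta_i(w)$. Therefore
\[
f(w+e_i)>f(w)-2\beta_i(w)+1/\alpha.
\]
Averaging over uniform $w$ and $i$ gives $1/\alpha<2b/n$. With $b=O(\log n)$, this is $\alpha=\Omega(n/\log n)$.
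\end{proof}

\end{document}
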